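\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ex}{\mathfrak e}
\newcommand{\n}{\mathfrak n^+}
\newcommand{\K}{\mathcal K}

\begin{document}

\centerline{\large\bf A short proof of the decomposition at the minimum}
\centerline{\large\bf of perturbed reflecting Brownian motions}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} A\"id\'ekon, Hu and Shi found a
decomposition at the minimum for a recurrent perturbed reflecting Brownian
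motion stopped at an inverse local time. We give a short proof of their
theorem, for all values of the parameter. Once integrated over the local
time, the two laws to be compared give the same $\sigma$-finite measure. On
one side this follows from Bismut's description of the It\^o measure, and on
the other from a first moment computation for a squared Bessel process.
Brownian scaling then removes the integration.

\medskip

\noindent{\slshape\bfseries Keywords.} Perturbed reflecting Brownian motion,
path decomposition, It\^o measure, last passage time, Brownian scaling.

\medskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.}
60J65, 60J55.

}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Write $(\mathfrak L_t,\,t\ge0)$ for the local time at $0$ of a real Brownian
motion $B$ started at $0$, normalized as an occupation density. The perturbed
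reflecting Brownian motion (PRBM) with parameter $\mu\neq0$ is
\begin{equation}\label{def-X}
X_t:=|B_t|-\mu\mathfrak L_t,\qquad t\ge0.
\end{equation}
It is recurrent for $\mu>0$ and tends to $+\infty$ for $\mu<0$. By the
theorems of L\'evy and Pitman, $\mu=1$ gives a Brownian motion and $\mu=-1$ a
three-dimensional Bessel process.

The local times of the PRBM obey Ray--Knight theorems (Le Gall and
Yor~\cite{LGY}; Carmona, Petit and Yor~\cite{CPY}). Its paths have been studied
through time reversal (Werner~\cite{Werner}), through their excursions above
the infimum (Perman~\cite{Perman}), and by separating their positive and
negative parts (Perman and Werner~\cite{PW}). Our subject is the following
result of A\"id\'ekon, Hu and Shi~\cite[Theorem 4.3]{AHS}, which we state here
in words.

\medskip

{\bf Theorem \ref{t:main}.} {\it Let $\mu>0$. Stop $X$ when its local time at
$0$ reaches $1$ and erase its positive excursions. Seen from its minimum,
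backwards and forwards in time, this path gives a pair of processes. Take now
a PRBM $X_1$ with parameter $-\mu$ and an independent three-dimensional Bessel
process $X_2$, and erase what they do above the highest level at which their
total local times add up to $1$. The two pairs have the same law.}

\medskip

The proof in \cite{AHS}, the only one we know of, conditions each pair on its
final level and on the way its two components share the local time there. For
the second pair, this requires a discretization of the random level and
continuous versions of the conditional laws, which are drawn from the path
decompositions at a hitting time in Section~3 of \cite{AHS}. The laws of the
conditioning variables must then be matched. This is done with the beta and
gamma laws of Yor~\cite{Yor} and the Jacobi processes of Warren and
Yor~\cite{WY}.

Our proof needs none of these steps. We replace the local time $1$ by $x$ and
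integrate the law of each pair against $\dd x$. In both cases the result is
$2/\mu$ times the law of $(X_1,X_2)$ erased above a {\it deterministic} level
$m$, integrated against $\dd m$. Since $x$ can be read off the paths, scaling
gives the theorem. Only textbook facts on Brownian excursions and squared
Bessel processes are assumed; what we need about the PRBM is proved below.

The separate ingredients have earlier sources, which are indicated next to
each statement. The use of $\sigma$-finite identities between path measures
follows Biane and Yor~\cite{BY}, and the passage to probability measures by
random scaling follows Biane, Le Gall and Yor~\cite{BLY} and Pitman and
Yor~\cite{PY98}. Our contribution is to observe that these devices apply to
both sides of the theorem and lead to the same measure.

\medskip

Here is the plan.

$\bullet$ Section \ref{s:pre}: we fix the notation and state the classical
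results that we use;

$\bullet$ Section \ref{s:inverse}: we integrate the law of the first pair
(Proposition \ref{p:first});

$\bullet$ Section \ref{s:min}: we integrate the law of the second pair
(Proposition \ref{p:second}) and deduce Theorem \ref{t:main}.

\section{Preliminaries}\label{s:pre}

From now on $\mu>0$ is fixed, $\delta:=2/\mu$, and $X$ is given by
\eqref{def-X}. We let $X_1$ and $X_2$ be independent processes distributed as
$|B|+\mu\mathfrak L$ and $|B|+\mathfrak L$ respectively. Thus $X_2$ is a
three-dimensional Bessel process, and any statement about $X_1$ applies to
$X_2$ with $\delta$ replaced by $2$.

\subsection{Paths and excursions}

Let $\K$ be the space of continuous paths $\gamma:[0,\zeta]\to\R$ with a finite
lifetime $\zeta=\zeta(\gamma)>0$. Its $\sigma$-field is generated by $\zeta$
and the coordinates.

\begin{notation}\label{n:below}
Let $h>0$, and let $\gamma$ be a continuous path started at $0$ which has a
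finite lifetime or tends to $+\infty$. We write $\gamma^{-,h}\in\K$ for
$\gamma$ with its excursions above $h$ erased. This is $\gamma$ time-changed by
the right-continuous inverse of
$$A^h_t(\gamma):=\int_0^t1_{\{\gamma(s)\le h\}}\,\dd s,$$
and extended by continuity at its lifetime. Note that
$(\gamma^{-,h})^{-,a}=\gamma^{-,a}$ for $0<a\le h$.
\end{notation}

Let $\n$ be the restriction to positive excursions of the It\^o measure of $B$.
For an excursion $\ex$, we write $\ell^h_t(\ex)$ for its local time at level $h$
and time $t$, and $\ell^h(\ex)$ for its total local time at $h$.

Label each excursion of $|B|$ by the value $q$ of $\mu\mathfrak L$ during that
excursion. By It\^o's theorem, the pairs $(q,\ex_q)$ form a Poisson point process
with intensity
$$\delta\,1_{\{q>0\}}\,\dd q\otimes\n(\dd\ex).$$
The process $X$ is the concatenation of the paths $-q+\ex_q$ in increasing order
of $q$. In the same way, $X_1$ is the concatenation of the paths $q+\ex_q$ for a
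copy of this point process.

A level set of $|B|\pm\mu\mathfrak L$ contains at most two zeros of $B$, so it
is not charged by $\dd\mathfrak L$. Hence $X$, $X_1$ and $X_2$ have jointly
continuous local times $L(t,r)$, $L^1(t,r)$ and $L^2(t,r)$
(\cite[Theorem VI.1.7]{RY}). For the same reason, these local times are
accumulated entirely within the excursion intervals.

\subsection{Some classical results}

The first proposition gathers standard properties of the It\^o measure; see
Revuz and Yor~\cite[Chapter XII]{RY}.

\begin{proposition}\label{p:ito}
The measure $\n$ is invariant under time reversal. For $h>0$ we have
$\n(\max\ex>h)=1/(2h)$. Under $\n(\,\cdot\mid\max\ex>h)$, the path after its
first visit to $h$ is a Brownian motion stopped at $0$, independent of the path
before that visit, and $\ell^h$ is exponential with mean $2h$. Consequently,
\begin{equation}\label{def-u}
u_h(\lambda):=\n\big(1-\ee^{-\lambda\ell^h}\big)=\frac{\lambda}{1+2\lambda h},
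\qquad\lambda\ge0.
\end{equation}
\end{proposition}

For $i\in\{1,2\}$ and $m>0$, let $Y_{i,m}\in\K$ be the path of $X_i$ up to its
last visit to $m$. We need the part of Bismut's description of $\n$ that
concerns the path before the marked time.

\begin{proposition}[Bismut; see {\cite[Theorem XII.4.7]{RY}}]\label{p:bismut}
For every measurable $G:\K\to[0,\infty]$,
$$\int\n(\dd\ex)\int_0^{\zeta(\ex)}G(\ex|_{[0,t]})\,\dd t
=\int_0^\infty\E[G(Y_{2,m})]\,\dd m.$$
\end{proposition}

\begin{proposition}[{\cite[Section XI.1]{RY}}]\label{p:besq}
The squared Bessel process $S$ of dimension $d>2$ is the continuous Markov
process on $\R_+$ whose semigroup is determined by
$$\E_s[\ee^{-\lambda S_r}]=(1+2\lambda r)^{-d/2}\,\ee^{-s\,u_r(\lambda)}.$$
It tends to $+\infty$, and $\E_s[S_r]=s+dr$. It has scale function
$-s^{1-d/2}$, so that $\PP_s(\inf S\le vs)=v^{d/2-1}$ for $s>0$ and
$v\in(0,1)$.
\end{proposition}

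\section{Decomposition at an inverse local time}\label{s:inverse}

Let $T_r:=\inf\{t\ge0:X_t=r\}$ and, for $x>0$,
$$\tau_0(x):=\inf\{t\ge0:L(t,0)>x\},\qquad
J(x):=\inf\{X_t:\,t\le\tau_0(x)\}.$$
The times $\tau_0(x)$ are finite, because the exponential formula gives
$\E[\ee^{-L(\infty,0)}]=\exp(-\delta\int_0^\infty u_q(1)\,\dd q)=0$. The two
paths issued from the minimum are
\begin{align*}
Z_{1,x}&:=\big(X_{T_{J(x)}-t}-J(x),\ 0\le t\le T_{J(x)}\big),\\
Z_{2,x}&:=\big(X_{T_{J(x)}+t}-J(x),\ 0\le t\le\tau_0(x)-T_{J(x)}\big).
\end{align*}
Both go from $0$ to $|J(x)|$.

The next identity is an integrated form of a lemma of
Perman~\cite[Lemma 2.3]{Perman}. The master formula is also the starting point
of the proof of that lemma in \cite[Lemma 3.1]{AHS}, and the time reversal
below is the duality of Werner~\cite{Werner}.

\begin{proposition}\label{p:first}
For every measurable $F:\K^2\to\R_+$,
$$\int_0^\infty\E[F(Z_{1,x},Z_{2,x})]\,\dd x
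=\delta\int_0^\infty\E[F(Y_{1,m},Y_{2,m})]\,\dd m.$$
\end{proposition}

\noindent{\it Proof.} For $m>0$, put
$\widehat X_m:=(X_{T_{-m}-t}+m,\ 0\le t\le T_{-m})$, and write $\widehat\ex$ for
the time reversal of $\ex$. Then $\widehat X_m$ is the concatenation of the
paths $(m-q)+\widehat\ex_q$, $q<m$, in increasing order of $m-q$. The map
$(q,\ex)\mapsto(m-q,\widehat\ex)$ preserves $1_{\{0<q<m\}}\dd q\otimes\n$.
Hence, for fixed $m$, $\widehat X_m$ has the law of $Y_{1,m}$.

If $\tau_0(x)$ falls $t$ units of time after the start of the excursion
labelled $m$, then $J(x)=-m$, this excursion starts at $T_{-m}$, and
$(Z_{1,x},Z_{2,x})=(\widehat X_m,\ex_m|_{[0,t]})$. During this excursion the
local time of $X$ at $0$ grows as that of $\ex_m$ at $m$. The change of
variables $x=L(\cdot,0)$ therefore gives
$$\int_0^\infty F(Z_{1,x},Z_{2,x})\,\dd x
=\sum_m\int_0^{\zeta(\ex_m)}F\big(\widehat X_m,\ex_m|_{[0,t]}\big)\,
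\dd_t\ell^m_t(\ex_m).$$

For a path $\gamma$ with final value $m>0$, set
$G(\gamma):=\E[F(Y_{1,m},\gamma)]$. Since $\widehat X_m$ depends only on $m$ and
on the atoms with label $q<m$, the master formula shows that the sum above has
expectation
$$\delta\int_0^\infty\dd m\int\n(\dd\ex)\int_0^{\zeta(\ex)}
G(\ex|_{[0,t]})\,\dd_t\ell^m_t(\ex)
=\delta\int\n(\dd\ex)\int_0^{\zeta(\ex)}G(\ex|_{[0,t]})\,\dd t,$$
the equality being the occupation times formula. By Proposition
\ref{p:bismut}, this is $\delta\int_0^\infty\E[G(Y_{2,m})]\,\dd m$, and the
independence of $X_1$ and $X_2$ gives the result. $\Box$

\section{Decomposition at the minimum}\label{s:min}

For $m>0$ and $x>0$, set
\begin{gather*}
W_m:=(X_1^{-,m},X_2^{-,m}),\qquad S_m:=L^1(\infty,m)+L^2(\infty,m),\\
H_x:=\sup\{m\ge0:S_m=x\}.
\end{gather*}
The process $S$ is continuous and starts from $S_0=0$. For a pair
$w=(\gamma_1,\gamma_2)\in\K^2$ with lifetimes $\zeta_1,\zeta_2$, we measure the
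local time at the final level, from below, by
$$\Lambda(w):=\liminf_{k\to\infty}\ k\sum_{i=1}^2\int_0^{\zeta_i}
1_{\{0\le\gamma_i(\zeta_i)-\gamma_i(s)<1/k\}}\,\dd s.$$
In particular $\Lambda(W_m)=S_m$. Let $\mathcal E_m$ be generated by $W_m$ and
the null sets, and $\mathcal E_0$ by the null sets alone. By Notation
\ref{n:below}, $(\mathcal E_m)$ is a filtration, and $S$ is adapted to it.

We need the Ray--Knight theorem of Le Gall and Yor~\cite{LGY} in this
filtration, which is the excursion filtration of Walsh~\cite{Walsh}. Such
statements are known (see \cite{AHS2} for an approach by stochastic calculus).
The usual Poisson computation gives a direct proof.

\begin{lemma}\label{l:RK}
The process $S$ is a squared Bessel process of dimension $\delta+2$, and it is
Markov with respect to $(\mathcal E_m)$.
\end{lemma}

\noindent{\it Proof.} Fix $r,\lambda>0$. We first check that for $h>0$,
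\begin{equation}\label{one-exc}
\n\big(\ee^{-\lambda\ell^{h+r}}\,\big|\,\ex^{-,h}\big)
=\ee^{-u_r(\lambda)\,\ell^h}.
\end{equation}
On $\{\max\ex\le h\}$ both local times vanish. On $\{\max\ex>h\}$, the excursion
follows a Brownian motion from its first visit to $h$ until it reaches $0$. The
excursions of this Brownian motion above $h$, indexed by the local time at $h$,
form a Poisson point process with intensity $\dd s\otimes\n$. It is independent
of the initial piece of $\ex$ and of the excursions below $h$, which together
determine $\ex^{-,h}$ and $\ell^h$. As $\ell^{h+r}$ is the sum of the local
times at height $r$ of its atoms with index $s\le\ell^h$, the exponential
formula gives \eqref{one-exc}.

Now fix $m\ge0$ and write $X_1$ as the concatenation of the paths $q+\ex_q$, so
that
$$L^1(\infty,m+r)=\sum_{q<m}\ell^{m-q+r}(\ex_q)
+\sum_{m\le q<m+r}\ell^{m+r-q}(\ex_q).$$
Condition on the point process $\{(q,\ex_q^{-,m-q}),\,q<m\}$, which determines
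$X_1^{-,m}$. By the marking property of Poisson point processes, the terms of
the first sum are conditionally independent, with Laplace transforms given by
\eqref{one-exc} for $h=m-q$. The second sum is independent of all the atoms
with $q<m$. The conditional expectation of $\ee^{-\lambda L^1(\infty,m+r)}$ is
thus
$$\exp\Big(-u_r(\lambda)L^1(\infty,m)-\delta\int_0^ru_s(\lambda)\,\dd s\Big)
=(1+2\lambda r)^{-\delta/2}\,\ee^{-u_r(\lambda)L^1(\infty,m)}.$$
Multiplying by the corresponding formula for the independent process $X_2$, we
get
$$\E[\ee^{-\lambda S_{m+r}}\mid\mathcal E_m]
=(1+2\lambda r)^{-(\delta+2)/2}\,\ee^{-u_r(\lambda)S_m},$$
which is the semigroup of Proposition \ref{p:besq} with $d=\delta+2$. $\Box$

\medskip

In particular $S_m\to\infty$, so that $0<H_x<\infty$ and $S_{H_x}=x$ for all
$x>0$. The next proposition is an integrated form of the last passage formula
for transient diffusions (Pitman and Yor~\cite{PY81}); it is also related to
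the extension of Pitman's theorem by Saisho and Tanemura~\cite{ST}. In this
form it only requires first moments.

\begin{proposition}\label{p:second}
For every measurable $F:\K^2\to\R_+$,
$$\int_0^\infty\E[F(W_{H_x})]\,\dd x=\delta\int_0^\infty\E[F(W_m)]\,\dd m.$$
\end{proposition}

\noindent{\it Proof.} We show that for every nonnegative
$(\mathcal E_m)$-predictable process $(K_m,\,m>0)$,
\begin{equation}\label{compensator}
\E\int_0^\infty K_{H_x}\,\dd x=\delta\,\E\int_0^\infty K_m\,\dd m.
\end{equation}
Let $\underline S_m:=\inf_{r\ge m}S_r$. By Lemma \ref{l:RK} and Proposition
\ref{p:besq},
$$\E[\underline S_m\mid\mathcal E_m]=S_m\int_0^1(1-v^{\delta/2})\,\dd v
=\frac{\delta}{\delta+2}\,S_m.$$
We have $H_x<m$ if and only if $x<\underline S_m$, and $x\mapsto H_x$ is
injective. So for $0\le a<b<\infty$, the set $\{x:a<H_x\le b\}$ has Lebesgue
measure $\underline S_b-\underline S_a$. If $K_m=1_\Gamma1_{(a,b]}(m)$ with
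$\Gamma\in\mathcal E_a$, the left-hand side of \eqref{compensator} is therefore
$$\E[1_\Gamma(\underline S_b-\underline S_a)]
=\frac{\delta}{\delta+2}\,\E[1_\Gamma(S_b-S_a)]=\delta\,(b-a)\,\PP(\Gamma),$$
as required. The sets $\Gamma\times(a,b]$ form a $\pi$-system which generates
the predictable $\sigma$-field, and both sides are finite on them. This proves
\eqref{compensator}.

It remains to see that $(W_m)$ is predictable, so that we may take
$K_m=F(W_m)$. The $\sigma$-field of $\K$ is generated by the maps
$\gamma\mapsto\int_0^\zeta\varphi(s,\gamma(s))\,\dd s$ with $\varphi$ bounded and
continuous, since $\varphi=1$ gives $\zeta$ and the coordinates are recovered
by differentiation. At $\gamma=X_i^{-,m}$, such a map takes the value
$$\int_0^\infty\varphi\big(A^m_t(X_i),X_i(t)\big)\,1_{\{X_i(t)\le m\}}\,\dd t.$$
This is continuous in $m$ by dominated convergence, because $X_i$ tends to
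$+\infty$ and spends zero time at every level. It is also adapted, hence
predictable. $\Box$

\medskip

We can now prove the decomposition. In \cite{AHS}, the paths $Z_{1,1}$,
$Z_{2,1}$ and the level $H_1$ are called $Z_1$, $Z_2$ and $H^{1,2}$.

\begin{theorem}[A\"id\'ekon, Hu and Shi \cite{AHS}]\label{t:main}
For every $\delta>0$, the pairs
$$\big(Z_{1,1}^{-,|J(1)|},\,Z_{2,1}^{-,|J(1)|}\big)\qquad\text{and}\qquad
\big(X_1^{-,H_1},\,X_2^{-,H_1}\big)$$
have the same law.
\end{theorem}

\noindent{\it Proof.} Put $V_x:=(Z_{1,x}^{-,|J(x)|},Z_{2,x}^{-,|J(x)|})$.
Erasing from each path its excursions above its final value turns
$(Z_{1,x},Z_{2,x})$ into $V_x$, and $(Y_{1,m},Y_{2,m})$ into $W_m$. Propositions
\ref{p:first} and \ref{p:second} thus give, for every measurable $F\ge0$,
\begin{equation}\label{same}
\int_0^\infty\E[F(V_x)]\,\dd x=\delta\int_0^\infty\E[F(W_m)]\,\dd m
=\int_0^\infty\E[F(W_{H_x})]\,\dd x.
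\end{equation}

For $c>0$, let $\theta_c$ be the Brownian scaling
$(\theta_c\gamma)(t):=c^{-1}\gamma(c^2t)$, acting componentwise on pairs. It
preserves the laws of $X$ and of $(X_1,X_2)$, and it divides levels and local
times by $c$. Hence $\theta_xV_x$ has the law of $V_1$, and $\theta_xW_{H_x}$ has
the law of $W_{H_1}$. Moreover,
$$\Lambda(V_x)=L(\tau_0(x),0)=x,\qquad\Lambda(W_{H_x})=S_{H_x}=x.$$
Given a measurable $\Phi:\K^2\to\R_+$, apply \eqref{same} to
$$F(w):=1_{\{0<\Lambda(w)\le1\}}\,\Phi(\theta_{\Lambda(w)}w).$$
The left-hand side is $\int_0^1\E[\Phi(\theta_xV_x)]\,\dd x=\E[\Phi(V_1)]$, and
the right-hand side is likewise $\E[\Phi(W_{H_1})]$. $\Box$

\begin{remark}
The middle term of \eqref{same} describes the common law. By scaling,
$(S_m,\theta_{S_m}W_m)$ is distributed as $(mS_1,\theta_{S_1}W_1)$. With $F$ as
above, integration in $m$ gives
$$\E[\Phi(V_1)]=\E[\Phi(W_{H_1})]
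=\E\Big[\frac{\delta}{S_1}\,\Phi(\theta_{S_1}W_1)\Big].$$
By the proof of Lemma \ref{l:RK}, $L^1(\infty,1)$ and $L^2(\infty,1)$ are
independent gamma variables with scale $2$ and shapes $\delta/2$ and $1$. So
$L^1(\infty,1)/S_1$ is beta$(\delta/2,1)$ and independent of $S_1$. It follows
that $L(T_{J(1)},0)$ is beta$(\delta/2,1)$ and independent of $1/|J(1)|$, which
is gamma with scale $2$ and shape $\delta/2$. These laws, due to
Yor~\cite[Proposition 9.1]{Yor}, are an input of the proof in \cite{AHS}; here
they are a consequence.
\end{remark}

\end{document}
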